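\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\go}{G^0}
\newcommand{\cc}{C_c}
\newcommand{\cs}{C^*}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[CCR and GCR groupoid $\cs$-algebras: a short proof]{A short proof of the CCR and GCR theorems for groupoid $\cs$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L05, 46L35, 22A22}
\keywords{Locally compact groupoid, $\cs$-algebra, orbit space, Baire category}

\begin{abstract}
Let $G$ be a second countable, locally compact, Hausdorff groupoid with a Haar system. Theorems of Clark and van Wyk say that $\cs(G)$ is CCR (respectively GCR) exactly when the orbit space is $T_1$ (respectively $T_0$) and every isotropy group is CCR (respectively GCR). We give a short proof of both statements, with no amenability hypothesis. The conditions on the orbit space are obtained from one upper semicontinuous matrix coefficient and the Baire category theorem.
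\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the two theorems that decide when a groupoid $\cs$-algebra is CCR or GCR. Throughout, $G$ is a second countable, locally compact, Hausdorff groupoid with a left Haar system, and $\cs(G)$ is its full $\cs$-algebra. Extending work of Gootman \cite{gootman} and Williams \cite{williams} on transformation groups, Clark proved the following in \cite{clark}.

\begin{theorem}
Assume that every isotropy group of $G$ is amenable. For $\cs(G)$ to be CCR (respectively GCR), it is necessary and sufficient that the orbit space be $T_1$ (respectively $T_0$) and that every isotropy group be CCR (respectively GCR).
\end{theorem}

Clark expected amenability to be unnecessary, and van Wyk confirmed this in \cite{wykgcr,wykccr}. We prove the theorems in that stronger form.

\begin{theorem}\label{introccr}
$\cs(G)$ is CCR exactly when all orbits are closed (that is, $\go/G$ is $T_1$) and all isotropy groups are CCR.
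\end{theorem}

\begin{theorem}\label{introgcr}
$\cs(G)$ is GCR exactly when $\go/G$ is $T_0$ and all isotropy groups are GCR.
\end{theorem}

The hard part is to pass from a property of $\cs(G)$ to a separation property of $\go/G$. Clark builds a Hilbert module in order to induce the trivial representation of each isotropy group to a representation $l^u$ of $\cs(G)$. She then shows that $[u]\mapsto l^u$ is a continuous injection into the spectrum, using the Fell topology on subgroups, a continuous choice of Haar measures, induction in stages and amenability. Van Wyk keeps the induced representations and treats the two cases by different methods. For GCR algebras he forms a direct integral of the $l^u$ against an ergodic measure supplied by Ramsay's dichotomy \cite{ramsay}, and adapts a von Neumann algebra lemma of Effros \cite{effros}. For CCR algebras he induces general irreducible representations of the isotropy groups, relying on \cite{iw}, and realizes them on spaces of vector-valued functions by means of Borel cross sections. The recent preprint \cite{ww} still refers to these three papers for the result.

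Our argument for the hard part never mentions the isotropy groups. We put a finite measure $\mu_u$ on the orbit of $u$, depending continuously on $u$, and define $l^u$ directly on $L^2(\mu_u)$. We then study the single coefficient $\omega_u(a)=(l^u(a)1\mid 1)$. It has three properties.
\begin{enumerate}
\item[(a)] If $l^u(a)$ is compact, then $\omega_{u_n}(a)\to0$ whenever points $u_n$ of the orbit of $u$ converge to a point outside that orbit.
\item[(b)] The functionals $\omega_u$ stay away from zero near every unit.
\item[(c)] For $f\geq0$ in $\cc(G)$, the function $u\mapsto\omega_u(f)$ is upper semicontinuous. It is therefore continuous at a generic point of any closed set.
\end{enumerate}
The CCR case follows from (a) and (b), and the GCR case from (a) and (c). Both (b) and (c) come from the inequality between the arithmetic and geometric means.

What is new here is this use of (a)--(c); the ingredients are classical. The measures $\mu_u$ and the formula for $l^u$ are Renault's transitive measures and integrated form \cite[I.3 and II.1]{renault}. The resulting representation is the familiar $L^2$ model of Clark's $l^u$, although we do not need that identification. We prove irreducibility by the multiplication operator argument of \cite{mrw3,clark}. Property (c) rests on the well-known variational formula for the Hellinger integral, and (b) is a case of Herz's majorization principle \cite{herz}. Lemmas \ref{baire} and \ref{locate} are standard; compare \cite{effros,ramsay,principal}. We prove all of these facts below. We quote only two structure theorems for groupoid $\cs$-algebras, Theorems \ref{exact} and \ref{transitive}. The earlier proofs use them too, and neither enters the hard part.

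\section{Preliminaries}

We write $r$ and $s$ for the range and source maps, $G_u=s^{-1}(u)$, $G^u_u$ for the isotropy group at $u$, and $[u]=r(G_u)$ for the orbit of $u$. Let $\{\lambda^u\}$ be the Haar system and let $\lambda_u$ be the image of $\lambda^u$ under inversion, so that $\supp\lambda_u=G_u$. Invariance of the Haar system says that, for $\zeta\in G_u$ and Borel $\Phi\geq 0$,
\begin{equation}\label{haar}
\int \Phi(\zeta\eta^{-1})\,d\lambda_u(\eta)=\int \Phi\,d\lambda^{r(\zeta)},
\qquad
\int \Phi(\eta\zeta^{-1})\,d\lambda_u(\eta)=\int \Phi\,d\lambda_{r(\zeta)}.
\end{equation}
The operations on $\cc(G)$ are
\[
f*g(\delta)=\int f(\gamma)g(\gamma^{-1}\delta)\,d\lambda^{r(\delta)}(\gamma),
\qquad f^*(\gamma)=\overline{f(\gamma^{-1})},
\]
and $\|f\|_I$ is the larger of $\sup_u\int|f|\,d\lambda^u$ and $\sup_u\int|f|\,d\lambda_u$. The separable $\cs$-algebra $\cs(G)$ is the completion of $\cc(G)$ that is universal for $*$-representations bounded by $\|\cdot\|_I$. (By the disintegration theorem \cite{renault2}, this agrees with the other usual definitions.)

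A $\cs$-algebra is \emph{CCR} if the image of each irreducible representation equals the compact operators, and \emph{GCR} if each such image contains them. A group has one of these properties when its $\cs$-algebra does. Both properties pass to ideals and quotients \cite[\S5.6]{murphy}.

If $Y\subset\go$ is invariant and locally closed, then $G|_Y=r^{-1}(Y)$ inherits our standing hypotheses. For open invariant $U$, let $I_U$ be the closure of $\cc(G|_U)$ in $\cs(G)$.

\begin{theorem}[{\cite[Lemma 2.10]{mrw3}, \cite[Theorem 5.1]{toolkit}}]\label{exact}
Let $U\subset\go$ be open and invariant, with complement $F$. Then $I_U$ is an ideal isomorphic to $\cs(G|_U)$, and restriction of functions induces an isomorphism $\cs(G)/I_U\cong\cs(G|_F)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{mrw}}]\label{transitive}
If $G$ has a single orbit and $u\in\go$, then $\cs(G)\cong\cs(G^u_u)\otimes\mathcal K(\mathcal H)$ for some nonzero Hilbert space $\mathcal H$.
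\end{theorem}

In particular, if $[u]$ is locally closed, then $\cs(G|_{[u]})$ is CCR or GCR exactly when $G^u_u$ is.

Since $G$ has a Haar system, $r$ and $s$ are open \cite[I.2.4]{renault}. So within any invariant set, the saturation $[V]$ of an open set $V$ is open. It follows that relative interiors and closures of invariant sets are invariant. The quotient $\go/G$ is $T_1$ when orbits are closed, and $T_0$ when distinct orbits have distinct closures.

Call a nonempty closed invariant set $F$ \emph{topologically transitive} if any two nonempty, relatively open, invariant subsets of $F$ meet. Orbit closures have this property. Closed subsets of $\go$ are metrizable Baire spaces.

\begin{lemma}\label{baire}
Let $F\subset\go$ be closed and invariant.
\begin{enumerate}
\item An orbit in $F$ that is not meager in $F$ is open in $F$.
\item If $F$ is topologically transitive, then the points whose orbits are dense in $F$ form a residual subset of $F$.
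\item The space $\go/G$ is $T_0$ if and only if each orbit is open in its closure.
\end{enumerate}
\end{lemma}

\begin{proof}
1. An orbit $r(G_u)$ is a countable union of compact sets. If it is not meager, one of them has interior in $F$. The interior of the orbit is then nonempty and invariant, so it is the whole orbit.

2. Let $\{V_n\}$ be a countable base of nonempty open subsets of $F$. The open invariant set $[V_n]$ meets every $[V_m]$, hence every $V_m$, so it is dense. The points with dense orbit are those of $\bigcap_n[V_n]$.

3. If $\go/G$ is $T_0$, then $[u]$ is the only dense orbit in $\overline{[u]}$, so it is open there by parts 2 and 1. Conversely, two orbits that are open and dense in the same set must meet.
\end{proof}

\section{Creating measures on the orbits}

Choose nonnegative $h_1,h_2,\ldots\in\cc(G)$ such that the sets $\{h_n>0\}$ cover $G$, scaled so that $\|h_n\|_\infty$ and $\|h_n\|_I$ are at most $2^{-n}$. Then $h=\sum_n h_n$ is continuous and strictly positive. For $u\in\go$, define measures $\mu_u$ on $\go$ and $\nu_u$, $\nu_u^{-1}$ on $G$ by
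\[
\int\phi\,d\mu_u=\int\phi(r(\zeta))h(\zeta)\,d\lambda_u(\zeta),\qquad
\nu_u=\int\lambda^x\,d\mu_u(x),\qquad
\nu_u^{-1}=\int\lambda_x\,d\mu_u(x).
\]
Thus $\mu_u$ is concentrated on $[u]$, and $0<\mu_u(\go)\leq1$. The Radon measures $\nu_u$ and $\nu_u^{-1}$ are exchanged by inversion. By \eqref{haar},
\begin{equation}\label{nu}
\begin{aligned}
\int\Phi\,d\nu_u&=\iint\Phi(\zeta\eta^{-1})\,h(\zeta)\,d\lambda_u(\zeta)\,d\lambda_u(\eta),\\
\int\Phi\,d\nu_u^{-1}&=\iint\Phi(\zeta\eta^{-1})\,h(\eta)\,d\lambda_u(\zeta)\,d\lambda_u(\eta).
\end{aligned}
\end{equation}
Since $h>0$, these two measures have the same null sets. Fix a Borel derivative $\Delta_u=d\nu_u/d\nu_u^{-1}$ with values in $(0,\infty)$.

\begin{lemma}\label{measures}
\leavevmode
\begin{enumerate}
\item If $v\in[u]$, then $\mu_v$ is equivalent to $\mu_u$.
\item For $\phi\in\cc(\go)$ and $f\in\cc(G)$, the integrals $\int\phi\,d\mu_u$, $\int f\,d\nu_u$ and $\int f\,d\nu_u^{-1}$ are continuous in $u$.
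\item $\Delta_u(\gamma\gamma')=\Delta_u(\gamma)\Delta_u(\gamma')$ for $\nu_u$-almost all $\gamma$ and $\lambda^{s(\gamma)}$-almost all $\gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A set $E$ is $\mu_u$-null when $r^{-1}(E)$ is $\lambda_u$-null. If $\zeta\in G_u$ has range $v$, then $\eta\mapsto\eta\zeta^{-1}$ preserves ranges and carries $\lambda_u$ to $\lambda_v$.

2. The first integral is the uniformly convergent sum of the continuous functions $u\mapsto\int(\phi\circ r)h_n\,d\lambda_u$. For the others, take $\phi(x)=\int f\,d\lambda^x$ or $\phi(x)=\int f\,d\lambda_x$.

3. For $i=1,2,3$, let $m_i$ be the image of $h(\eta_i)\,d\lambda_u(\eta_1)\,d\lambda_u(\eta_2)\,d\lambda_u(\eta_3)$ under the map
\[
(\eta_1,\eta_2,\eta_3)\mapsto(\gamma,\gamma')=(\eta_1\eta_2^{-1},\eta_2\eta_3^{-1})
\]
into the composable pairs. By \eqref{haar}, integrating a function of $(\gamma,\gamma')$ over $\eta_3$, over $\eta_1$ or over $\eta_2$ leaves a function of $\gamma$, of $\gamma'$ or of $\gamma\gamma'$, respectively. Applying \eqref{nu} to the two remaining variables gives
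\[
dm_1=\Delta_u(\gamma)\,dm_2,\qquad dm_2=\Delta_u(\gamma')\,dm_3,\qquad dm_1=\Delta_u(\gamma\gamma')\,dm_3 .
\]
It also shows that the $m_i$ are finite on compact sets and that $dm_1=d\lambda^{s(\gamma)}(\gamma')\,d\nu_u(\gamma)$. The claim is now the chain rule.
\end{proof}

\section{Defining $l^u$}

Let
\[
\sigma_u=\Delta_u^{-1/2}\nu_u=\Delta_u^{1/2}\nu_u^{-1}
\]
be the geometric mean of $\nu_u$ and $\nu_u^{-1}$. It is invariant under inversion, and it is Radon because $2\sigma_u\leq\nu_u+\nu_u^{-1}$.

\begin{definition}
For $f\in\cc(G)$, define the operator $l^u(f)$ on $L^2(\go,\mu_u)$ by
\begin{equation}\label{lu}
(l^u(f)\xi\mid\xi')=\int f\,(\xi\circ s)\,\overline{(\xi'\circ r)}\,d\sigma_u .
\end{equation}
\end{definition}

By the Cauchy--Schwarz inequality, the integral converges absolutely and is bounded by
\[
\Bigl(\int|f|\,|\xi\circ s|^2\,d\nu_u^{-1}\Bigr)^{1/2}
\Bigl(\int|f|\,|\xi'\circ r|^2\,d\nu_u\Bigr)^{1/2}
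\leq\|f\|_I\,\|\xi\|\,\|\xi'\|.
\]
So $l^u(f)$ is well defined and $\|l^u(f)\|\leq\|f\|_I$.

\begin{lemma}\label{irreducible}
The map $l^u$ extends to an irreducible representation of $\cs(G)$.
\end{lemma}

\begin{proof}
Inversion invariance of $\sigma_u$ gives $l^u(f^*)=l^u(f)^*$. For $\mu_u$-almost all $x$, we have $l^u(f)\xi(x)=\int f\,(\xi\circ s)\,\Delta_u^{-1/2}\,d\lambda^x$. By Lemma \ref{measures}(3) and left invariance, both $l^u(f)l^u(g)\xi(x)$ and $l^u(f*g)\xi(x)$ are therefore equal almost everywhere to
\[
\iint f(\gamma)g(\gamma')\,\xi(s(\gamma'))\,\Delta_u(\gamma\gamma')^{-1/2}\,d\lambda^{s(\gamma)}(\gamma')\,d\lambda^x(\gamma).
\]
(The same computation for $|f|$, $|g|$ and $|\xi|$ justifies Fubini's theorem.) Hence $l^u$ extends to $\cs(G)$. It is nondegenerate: if $l^u(f)\xi=0$ for all $f$, then \eqref{lu} with $\xi'=1$ shows that $\xi\circ s=0$ almost everywhere for $\sigma_u$, hence for $\nu_u^{-1}$, and so $\xi=0$.

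Let $T$ commute with the image of $l^u$, and let $M_\phi$ denote multiplication by $\phi$. For $\phi\in C_0(\go)$ we have $M_\phi l^u(f)=l^u((\phi\circ r)f)$. By nondegeneracy $T$ commutes with every such $M_\phi$, so $T=M_\psi$ for a bounded Borel function $\psi$. Then
\[
0=\bigl((Tl^u(f)-l^u(f)T)1\mid1\bigr)=\int f\,(\psi\circ r-\psi\circ s)\,d\sigma_u
\]
for all $f\in\cc(G)$, so $\psi\circ r=\psi\circ s$ almost everywhere. By \eqref{nu}, this says that $\psi(r(\zeta))=\psi(r(\eta))$ for $\lambda_u\times\lambda_u$-almost all $(\zeta,\eta)$. Thus $\psi$ is constant $\mu_u$-almost everywhere, and $T$ is a scalar.
\end{proof}

\section{The matrix coefficient}

For $a\in\cs(G)$, set $\omega_u(a)=(l^u(a)1\mid1)$. Then $|\omega_u(a)|\leq\|a\|$, and $\omega_u(f)=\int f\,d\sigma_u$ for $f\in\cc(G)$. The next three lemmas are properties (a), (b) and (c) of the introduction.

\begin{lemma}\label{escape}
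Suppose that $u_n\in[u]$ and $u_n\to v\notin[u]$. If $l^u(a)$ is compact, then $\omega_{u_n}(a)\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{measures}(1) we may form $\xi_n=(d\mu_{u_n}/d\mu_u)^{1/2}$, a vector of norm at most one in $L^2(\mu_u)$. We have $\nu_{u_n}=(\xi_n\circ r)^2\nu_u$ and $\nu_{u_n}^{-1}=(\xi_n\circ s)^2\nu_u^{-1}$, so $\sigma_{u_n}=(\xi_n\circ r)(\xi_n\circ s)\sigma_u$. By \eqref{lu} and the density of $\cc(G)$,
\[
\omega_{u_n}(a)=(l^u(a)\xi_n\mid\xi_n).
\]
It therefore suffices to show that $\xi_n\to0$ weakly.

Let $K\subset[u]$ be compact. Since $\mu_v$ is concentrated on $[v]$, we have $\mu_v(K)=0$. So there are functions $\phi\geq1_K$ in $\cc(\go)$ with $\int\phi\,d\mu_v$ arbitrarily small, and Lemma \ref{measures}(2) gives $\|1_K\xi_n\|^2=\mu_{u_n}(K)\to0$. Since $[u]$ is $\sigma$-compact, the vectors that vanish off some such $K$ are dense in $L^2(\mu_u)$. Hence $\xi_n\to0$ weakly.
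\end{proof}

For the other two lemmas, let $f\in\cc(G)$ be nonnegative and put $g_u=\frac12\log\Delta_u$. For a real Borel function $g$ on $G$, define
\begin{equation}\label{J}
J_u(g)=\frac12\int fe^{-g}\,d\nu_u+\frac12\int fe^{g}\,d\nu_u^{-1}=\int f\cosh(g-g_u)\,d\sigma_u .
\end{equation}
Thus $J_u(g)\geq\omega_u(f)$, with equality for $g=g_u$.

\begin{lemma}\label{lower}
For each $v\in\go$ there is an $f\in\cc(G)$ such that $\omega_u(f)$ is bounded away from zero for $u$ near $v$.
\end{lemma}

\begin{proof}
Choose $k\in\cc(G)$ with $0\leq k\leq\sqrt h$ and $k(v)>0$. Choose a nonnegative $f\in\cc(G)$ equal to $1$ on the compact set $(\supp k)(\supp k)^{-1}$. By \eqref{nu} and the inequality between the arithmetic and geometric means,
\[
\omega_u(f)=J_u(g_u)\geq\iint f(\zeta\eta^{-1})\sqrt{h(\zeta)h(\eta)}\,d\lambda_u(\zeta)\,d\lambda_u(\eta)\geq\Bigl(\int k\,d\lambda_u\Bigr)^2 .
\]
The right side is continuous in $u$ and positive at $v$.
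\end{proof}

\begin{lemma}\label{generic}
Every closed set $F\subset\go$ has a residual subset $C$ such that, for all $a\in\cs(G)$, the function $u\mapsto\omega_u(a)$ on $F$ is continuous at each point of $C$.
\end{lemma}

\begin{proof}
Let $f\in\cc(G)$ be nonnegative. We claim that
\[
\omega_u(f)=\inf\{J_u(g): g\text{ is real, bounded and continuous}\}.
\]
If $g^{(n)}$ is $g_u$ truncated at $\pm n$, then $f\cosh(g^{(n)}-g_u)\leq f\cosh g_u$, whose $\sigma_u$-integral is $J_u(0)<\infty$. So $J_u(g^{(n)})\to\omega_u(f)$ by dominated convergence. By Lusin's theorem, each $g^{(n)}$ is, almost everywhere on $\supp f$, the limit of a uniformly bounded sequence of real continuous functions. Dominated convergence in \eqref{J} now proves the claim.

For continuous $g$, Lemma \ref{measures}(2) shows that $J_u(g)$ is continuous in $u$. Hence $u\mapsto\omega_u(f)$ is upper semicontinuous, and the sets $\{u\in F:\omega_u(f)<q\}$ are open in $F$. Their boundaries in $F$ are nowhere dense. At a point that avoids these boundaries for all rational $q$, the function is also lower semicontinuous on $F$.

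Let $f$ run through a countable set of nonnegative functions in $\cc(G)$ with dense span in $\cs(G)$, and let $C$ be the complement in $F$ of all the resulting boundaries. Since $\|\omega_u\|\leq1$, continuity at the points of $C$ passes from this span to all of $\cs(G)$.
\end{proof}

\begin{remark}
One cannot ask for continuity everywhere. Let the free group on two generators act by translation on its one-point compactification. On the group, $l^\infty$ is the trivial representation and $l^e$ is the regular one. So $l^\infty$ is not weakly contained in $l^e$, although $\infty\in\overline{[e]}$.
\end{remark}

\section{CCR Result}

The sufficiency halves of both theorems use the following lemma.

\begin{lemma}\label{locate}
Suppose that $\go/G$ is $T_0$ and that $\pi$ is an irreducible representation of $\cs(G)$. Then there is a unit $u$ such that $\pi$ factors through $\cs(G|_{\overline{[u]}})$ and is nonzero, hence irreducible, on the ideal $\cs(G|_{[u]})$.
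\end{lemma}

\begin{proof}
Let $U$ be the union of all open invariant sets $V$ with $\pi(I_V)=0$. A partition of unity shows that $\pi(I_U)=0$. So $F=\go\setminus U$ is nonempty, and $\pi$ factors through $\cs(G|_F)$ by Theorem \ref{exact}.

Let $V$ and $W$ be nonempty, relatively open, invariant subsets of $F$. By the choice of $U$, $\pi$ is nonzero on $I_{U\cup V}$ and on $I_{U\cup W}$. Being irreducible, it is nonzero on their product. That product lies in $I_{U\cup(V\cap W)}$, as one sees from the supports of convolutions. Hence $V\cap W\neq\emptyset$, and $F$ is topologically transitive.

By Lemma \ref{baire}, $F=\overline{[u]}$ for some $u$, and $[u]$ is open in $F$. Finally, $\pi$ is nonzero on $I_{U\cup[u]}$, which the quotient map sends into $\cs(G|_{[u]})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introccr}]
Let $\cs(G)$ be CCR, and suppose that $u_n\in[u]$ and $u_n\to v$. By Lemma \ref{lower} there is an $f$ such that $\omega_{u_n}(f)$ does not tend to zero. The operator $l^u(f)$ is compact by Lemma \ref{irreducible}, so $v\in[u]$ by Lemma \ref{escape}. Thus every orbit is closed. Each $\cs(G|_{[u]})$ is then a quotient of $\cs(G)$, so it is CCR, and $G^u_u$ is CCR by Theorem \ref{transitive}.

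Now assume that the orbits are closed and the isotropy groups are CCR. By Lemma \ref{locate}, each irreducible representation factors through some $\cs(G|_{[u]})$. This algebra is CCR by Theorem \ref{transitive}, so the image of the representation is the compact operators.
\end{proof}

\section{GCR Result}

\begin{proof}[Proof of Theorem \ref{introgcr}]
Let $\cs(G)$ be GCR, let $O$ be an orbit, and put $F=\overline O$. Take $C\subset F$ as in Lemma \ref{generic}. By Lemma \ref{baire}(2), some $u\in C$ has an orbit that is dense in $F$. Since $l^u$ is irreducible, there is an $a\in\cs(G)$ such that $l^u(a)$ is the rank-one projection onto the constant functions. Then $\omega_u(a)=\mu_u(\go)>0$. As $u\in C$, there is an open neighborhood $W$ of $u$ in $F$ such that $\omega_v(a)\neq0$ for all $v\in W$.

Let $v\in W\cap C$, and choose $u_n\in[u]$ converging to $v$. Then $\omega_{u_n}(a)\to\omega_v(a)\neq0$, so $v\in[u]$ by Lemma \ref{escape}. Thus $[u]$ contains $W\cap C$, which is not meager in $F$. By Lemma \ref{baire}(1), $[u]$ is open in $F$. It therefore meets the dense set $O$, and so equals $O$.

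We have shown that every orbit is open in its closure, so $\go/G$ is $T_0$ by Lemma \ref{baire}(3). Moreover, each $\cs(G|_O)$ is an ideal in a quotient of $\cs(G)$ by Theorem \ref{exact}, and so is GCR. By Theorem \ref{transitive}, the isotropy groups are GCR.

Now assume that $\go/G$ is $T_0$ and the isotropy groups are GCR. By Lemma \ref{locate}, the image of any irreducible representation of $\cs(G)$ contains the image of an irreducible representation of some $\cs(G|_{[u]})$ on the same Hilbert space. That algebra is GCR by Theorem \ref{transitive}, so the image contains the compact operators.
\end{proof}

\end{document}
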